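# Tight stationarity without scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Ben-Neria's two consistency theorems on tightly stationary sequences. One forcing construction and one game prove both. No scales, approachability or chain condition for the limit forcing are needed. The conclusion is also stronger: every sequence of stationary sets of a fixed uncountable cofinality *in the final model* is tightly stationary.

## 1. Introduction

Let $\vec\tau=\langle\tau_n:n<\omega\rangle$ be an increasing sequence of regular cardinals. An *algebra* is an expansion $\mathfrak A$ of $(H_\theta,\in,<_\theta)$ in a countable language, where $\theta>\sup_n\tau_n$ is regular and $<_\theta$ is a well-order. A structure $X\prec\mathfrak A$ is *tight* if $\vec\tau\in X$ and every function in $\prod_n(X\cap\tau_n)$ is pointwise below a function in $X\cap\prod_n\tau_n$.

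Following Foreman and Magidor [7], a sequence $\langle S_n:m\le n<\omega\rangle$ with $S_n\subseteq\tau_n$ is *tightly stationary* if every algebra has a tight elementary substructure $X$ with $\sup(X\cap\tau_n)\in S_n$ for all $n\ge m$.

A *fixed-cofinality stationary sequence* consists of stationary sets $S_n\subseteq\tau_n\cap\mathrm{Cof}(\mu)$, $n\ge m$, for one regular uncountable $\mu<\tau_m$. The proofs in [3] also require $\mu$ to be uncountable; see Remark 10.

### Previous results

The best positive results I know are those of Ben-Neria [3, Theorems 1.1 and 1.2].

1. If $\kappa_0<\kappa_1<\cdots$ are $(+1)$-extendible, then every fixed-cofinality stationary sequence on $\vec\kappa$ is tightly stationary in a generic extension.
2. Relative to cardinals $\kappa_0<\kappa_1<\cdots$ with $\kappa_n$ being $\kappa_n^{+n+3}$-strong, there is a model with a sequence $\langle\aleph_{s_n}\rangle$ on which every fixed-cofinality stationary sequence is tightly stationary in a generic extension.

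Here $\kappa$ is *$(+1)$-extendible* if it is the critical point of an elementary $\pi:V_{\kappa+1}\to V_{\lambda+1}$. It is *$\gamma$-strong* if it is the critical point of an elementary $j:V\to M$ with $V_\gamma\subseteq M$ and $\gamma<j(\kappa)$.

Ben-Neria uses Gitik's short extenders forcing to add a scale of length $(\sup_n\kappa_n)^{++}$. He combines Gitik's chain condition theorem with Shelah's theorem on approachability and the analysis of tight structures in [6]. His second theorem needs two further Prikry-type forcings. I know of no other proof of either theorem.

### What is new

Let $\mathrm{TS}(\vec\tau)$ say that every fixed-cofinality stationary sequence on $\vec\tau$ is tightly stationary.

**Theorem A.** *Let $\kappa_0<\kappa_1<\cdots$ be $(+1)$-extendible. There is a generic extension in which each $\kappa_n$ is regular, $\mathrm{TS}(\vec\kappa)$ holds, and every fixed-cofinality stationary sequence on $\vec\kappa$ from the ground model is tightly stationary.*

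**Theorem B.** *Let $\kappa_0<\kappa_1<\cdots$, with each $\kappa_n$ being $(\kappa_n+n)$-strong. Then $\mathrm{TS}(\langle\aleph_{3n+2}:n<\omega\rangle)$ holds in a generic extension.*

Theorem A implies (1). Theorem B implies (2), from a weaker hypothesis and with no further extension needed.

The consistency of "every stationary sequence is tightly stationary" was investigated by Chen [4], and negative results appear in [4, 5]. Theorems A and B establish it for fixed uncountable cofinalities. To my knowledge this is new, since [3] treats only ground-model sequences.

We do not assume GCH. Under GCH, which is assumed in the proof of (1), the forcing for Theorem A preserves all cofinalities (Proposition 9). Unlike Ben-Neria's forcing, it adds a Cohen subset of each $\kappa_n^+$.

### Method and credit

At each $\kappa_n$ we use an ordinary closed forcing $\mathbb C$ and take direct extensions in its image $j(\mathbb C)$. This makes the one-step Prikry property immediate. We then build the witnesses to tightness directly, by a game of length $\mu$.

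Several ideas are borrowed:

- Identifying conditions whose types agree to increasing depth is due to Gitik [8].
- Aiming at a reflecting point of $j(S)$, and letting later coordinates depend on earlier generic information, come from [3].
- Chains of direct extensions are used to control substructures in [8] and [1].
- Lemma 5 adapts the argument for Magidor iterations; see [9].
- The finite correction in Lemma 1 is Baumgartner's argument [2].

No result of those papers is assumed. Beyond basic forcing, we use only the following textbook facts [10, 11].

**(F1)** Forcing of size less than $\kappa$ preserves the $(+1)$-extendibility of $\kappa$. It also preserves $(\kappa+t)$-strongness for $t<\omega$. This is the Lévy–Solovay argument.

**(F2)** Suppose that $\kappa$ is $\gamma$-strong with $\kappa<\gamma<\kappa+\omega$, or that $\pi:V_{\kappa+1}\to V_{\gamma+1}$ witnesses $(+1)$-extendibility. The derived extender gives $j:V\to M$ with critical point $\kappa$ such that $V_\gamma\subseteq M$, ${}^\kappa M\subseteq M$, and
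$$M=\{j(f)(a): f:V_\kappa\to V,\ a\in V_\gamma\}.$$
In the second case $j$ extends $\pi$. In both cases $j``\kappa^+$ is cofinal in $j(\kappa^+)$, since every $f:V_\kappa\to\kappa^+$ is bounded.

We write $q\le p$ when $q$ is stronger. A poset is *${\le}\nu$-closed* if descending sequences of length at most $\nu$ have lower bounds.

## 2. A criterion for tight stationarity

Write $\Pi=\prod_n\tau_n$.

**Lemma 1.** *Let $\langle S_n:n\ge m\rangle$ be a stationary sequence of fixed cofinality $\mu$. Suppose that for every $F:\Pi^{<\mu}\to\Pi$ there are $\ell>m$ and a sequence $\vec g=\langle g_i:i<\mu\rangle$ in $\Pi$ such that, for all $n\ge\ell$,*
$$F(\vec g\restriction i)(n)\le g_i(n)\ \text{ for all }i<\mu,\qquad\text{and}\qquad \sup_{i<\mu}g_i(n)\in S_n.\tag{$*$}$$
*Then $\vec S$ is tightly stationary.*

*Proof.* Given $\mathfrak A$, let $\mathrm{Sk}$ denote the Skolem hull in $(\mathfrak A,\vec\tau)$. For $s\in\Pi^{<\mu}$ and $n>m$ put
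$$F(s)(n)=\sup\bigl(\tau_n\cap\mathrm{Sk}(\tau_{n-1}\cup\operatorname{ran}s)\bigr),$$
and put $F(s)(n)=0$ for $n\le m$. Take $\ell$ and $\vec g$ satisfying $(*)$, and let $Y=\{g_i:i<\mu\}$. For $n\ge\ell$, the values $g_i(n)$ increase strictly to some $\delta_n\in S_n$, and
$$\tau_n\cap\mathrm{Sk}(\tau_{n-1}\cup Y)\subseteq\delta_n.$$

For $n=\ell-1,\dots,m$ in turn, choose $\delta_n\in S_n$ above all $\tau_{n'}$ with $n'<n$, together with a cofinal set $c_n\subseteq\delta_n$ of size $\mu$, so that
$$\tau_n\cap\mathrm{Sk}(\delta_n\cup Y\cup c_{n+1}\cup\dots\cup c_{\ell-1})=\delta_n.$$
This is possible because $\mu<\tau_n$, so the equation holds on a club.

Let $X=\mathrm{Sk}(Y\cup c_m\cup\dots\cup c_{\ell-1})$. Then $\sup(X\cap\tau_n)=\delta_n$ for all $n\ge m$.

Finally, let $g\in\prod_n(X\cap\tau_n)$. Since $\mu$ is regular and uncountable, a single $g_i$ exceeds $g$ at every $n\ge\ell$. Changing $g_i(n)$ to $g(n)+1$ for $n<\ell$ gives a function in $X$ above $g$. So $X$ is tight. ∎

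## 3. One cardinal

We first list the properties needed at a single cardinal.

**Definition 2.** Let $\omega\le\nu<\kappa$ and $k<\omega$. A *$(\nu,\kappa,k)$-step* consists of:

- an extender ultrapower $j:V\to M$ with critical point $\kappa$ and ${}^\kappa M\subseteq M$;
- a regular $\lambda>\beth_{k+3}(\kappa)$ such that $|\alpha|^\kappa<\lambda$ for all $\alpha<\lambda$;
- a ${\le}\nu$-closed separative poset $\mathbb C$ of size at most $2^\kappa$, and a $\mathbb C$-name $\dot\tau$ for a regular cardinal in $(\nu,\kappa]$;
- a nonempty downward closed set $\mathbb D\subseteq j(\mathbb C)$ whose members force $j(\dot\tau)=\lambda$ over $M$.

Call a $\mathbb C$-name for an ordinal below $\dot\tau$ a *term*. For every $b\in\mathbb D$ we require the following, with forcing computed over $M$.

**(S1)** For each $\gamma<\lambda$ there are $b'\le b$ and a term $\dot\eta$ such that $b'\Vdash j(\dot\eta)=\gamma$.

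**(S2)** If $b$ forces that $\dot T$ is stationary in $\lambda$, then for some $b'\le b$ the set $\{\delta:b'\Vdash\delta\in\dot T\}$ is stationary in $\lambda$ in $V$.

**Lemma 3.** *If $\kappa$ is $(+1)$-extendible, then for all $\nu,k$ as above there is a $(\nu,\kappa,k)$-step in which $\dot\tau=\kappa$ and $\mathbb C$ is ${\le}\kappa$-closed.*

*Proof.* Take $\pi:V_{\kappa+1}\to V_{\lambda+1}$ and $j\supseteq\pi$ as in (F2). Then $\lambda=j(\kappa)$ is inaccessible. Let $\mathbb C$ consist of the partial functions from $\kappa^+$ to $\kappa$ of size at most $\kappa$, and let $\mathbb D=j(\mathbb C)$.

For (S1), the domain of $b$ is bounded in $j(\kappa^+)$, so it omits some $j(\alpha)$ with $\alpha<\kappa^+$. Let $b'=b\cup\{(j(\alpha),\gamma)\}$, and let $\dot\eta$ name the value of the generic function at $\alpha$.

For (S2), $j(\mathbb C)$ is ${\le}\lambda$-closed in $M$. So some $b'\le b$ forces $\dot T=T$, where $T\in M$ is stationary in $M$. Write $T=j(f)(a)$, with $f(x)$ stationary in $\kappa$ for every $x\in V_\kappa$. Let $R=\{(x,\alpha):\alpha\in f(x)\}\in V_{\kappa+1}$. By the elementarity of $\pi$, every section of $\pi(R)=j(R)$ is stationary in $V_{\lambda+1}$, and hence in $V$. The set $T$ is one of these sections. ∎

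### Direct extensions and types

Fix any step, and let $\mathbb A$ be the Boolean completion of $\mathbb C$. Identify a term $\dot\xi$ with the function $\alpha\mapsto\|\dot\xi=\alpha\|$ from $\kappa$ to $\mathbb A$. Both $\mathbb A$ and the set of terms have size at most $\beth_2(\kappa)$. Define
$$\mathbb Q=\{(u,b)\in\mathbb A\times\mathbb D:\ b\le j(u)\},$$
ordered coordinatewise. Write $u(q)$ for the first coordinate of $q$. It is never $0$.

**(Q1)** *$\mathbb Q$ is ${\le}\nu$-closed.* Given a descending sequence $(u_i,b_i)$ of length at most $\nu$, the sequence of the $b_i$ lies in $M$ and has a lower bound $b$. Then $b\le\bigwedge_i j(u_i)=j(\bigwedge_i u_i)$.

**(Q2)** *For $q\in\mathbb Q$ and $w\in\mathbb A$ there is $r\le q$ with $u(r)\le w$ or $u(r)\le -w$.* Extend the second coordinate below $j(w)$ or $j(-w)$, and shrink the first accordingly.

Define *types* by
$$\mathrm{tp}_0(q)=u(q),\qquad \mathrm{tp}_{h+1}(q)=\bigl(\mathrm{tp}_h(q),\ \{\mathrm{tp}_h(r):r\le q\}\bigr).$$
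There are at most $\beth_{h+2}(\kappa)$ types of depth $h$. Write $r\le_h q$ if some $r'\le q$ has $\mathrm{tp}_h(r')=\mathrm{tp}_h(r)$. The definitions give:

**(Q3)** $r\le q\ \Rightarrow\ r\le_{h+1}q\ \Rightarrow\ r\le_h q\ \Rightarrow\ u(r)\le u(q)$. Also, $s\le_h r\le_{h+1}q$ implies $s\le_h q$.

### The game

Fix $q\in\mathbb Q$, a limit ordinal $\mu\le\nu$, and a $\mathbb C$-name $\dot S$. In the game $\mathcal G(q,\dot S,\mu)$, player II builds a descending sequence $\langle q_i:i\le\mu\rangle$ in $\mathbb Q$.

- She begins by choosing $q_0\le q$.
- In round $i<\mu$, player I plays some $r_i\le q_i$ and a term $\dot\xi_i$. Player II answers with a term $\dot\eta_i$ and some $q_{i+1}\le q_i$ such that $q_{i+1}\le_k r_i$.
- At each limit $i\le\mu$ she chooses a lower bound $q_i$.

She always has a legal move. She wins if $u(q_\mu)$ forces
$$\dot\xi_i\le\dot\eta_i\ \text{ for all }i<\mu,\qquad\text{and}\qquad\sup_{i<\mu}\dot\eta_i\in\dot S.\tag{$**$}$$

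Note that II need only extend a copy of $r_i$. This lets her stay inside a small elementary submodel.

**Lemma 4.** *If $u(q)$ forces that $\dot S\subseteq\dot\tau\cap\mathrm{Cof}(\mu)$ is stationary in $\dot\tau$, then II has a winning strategy.*

*Proof.* The hypothesis implies that $\mu$ is regular. By elementarity and (S2), there is $q_0=(u(q),b_0)\le q$ such that
$$T=\{\delta<\lambda:b_0\Vdash\delta\in j(\dot S)\}$$
is stationary. Its members have cofinality $\mu$, because $j(\mathbb C)$ adds no $\mu$-sequences of ordinals to $M$.

For a large regular $\chi$, build a continuous increasing chain $\langle N_\alpha:\alpha<\lambda\rangle$ of elementary submodels of $H_\chi$, each of size less than $\lambda$, with ${}^{<\mu}N_\alpha\cup\{\alpha\}\subseteq N_{\alpha+1}$. Put into $N_0$ every term, every type of depth $k+1$, the restriction of $j$ to the terms, and the objects $\mathbb Q$, $j(\mathbb A)$, $q_0$. The assumptions on $\lambda$ allow this.

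Choose $\delta\in T$ with $N_\delta\cap\lambda=\delta$, and put $N=N_\delta$. Since $\operatorname{cf}\delta=\mu$, we have ${}^{<\mu}N\subseteq N$. Fix a sequence $\langle\gamma_i:i<\mu\rangle$ cofinal in $\delta$.

Player II keeps $q_i\in N$ for all $i<\mu$. At limits she can do so by (Q1) and the closure of $N$.

Suppose I plays $r_i$ and $\dot\xi_i$. Both $q_i$ and $\mathrm{tp}_{k+1}(r_i)$ belong to $N$, so there is $r\le q_i$ in $N$ with $\mathrm{tp}_{k+1}(r)=\mathrm{tp}_{k+1}(r_i)$. Inside $N$, extend the second coordinate of $r$ to decide $j(\dot\xi_i)$. The value $\beta_i$ lies in $N\cap\lambda=\delta$. Still inside $N$, use (S1) to extend again and find a term $\dot\eta_i$ so as to force
$$j(\dot\eta_i)=\max(\beta_i,\gamma_i).$$
Let $q_{i+1}$ be the resulting condition. Since $q_{i+1}\le r\le_{k+1}r_i$, the move is legal by (Q3).

At the end, take a lower bound $(u,b)$ of the $q_i$. Then $b$ forces that $j(\dot\xi_i)\le j(\dot\eta_i)$ for all $i$, and that $\sup_i j(\dot\eta_i)=\delta\in j(\dot S)$. Since $\mu<\kappa$, this says that $b\le j(w)$, where $w\in\mathbb A$ is the Boolean value of $(**)$. Player II wins by playing $q_\mu=(u\wedge w,b)$. ∎

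## 4. The forcing

Put $\kappa_{-1}=\omega$. In this section $\kappa_0<\kappa_1<\cdots$ are inaccessible, and we assume:

> After any forcing of size less than $\kappa_n$, there is a $(\kappa_{n-1},\kappa_n,n)$-step.

Define complete Boolean algebras $\mathbb B_0=\{0,1\}$ and $\mathbb B_{n+1}=\mathbb B_n*\dot{\mathbb A}_n$, where $\dot{\mathbb C}_n,\dot{\mathbb A}_n,\dot{\mathbb Q}_n,\dot\tau_n$ come from a $\mathbb B_n$-name for such a step. Inductively $|\mathbb B_n|<\kappa_n$.

As usual, the elements of $\mathbb B_{n+1}$ are the $\mathbb B_n$-names for elements of $\dot{\mathbb A}_n$, and $\mathbb B_n$ is a complete subalgebra of $\mathbb B_{n+1}$. We identify $\mathbb B_{n+1}$-names with $\mathbb B_n$-names for $\dot{\mathbb A}_n$-names. Names are taken modulo forced equality.

An *$\ell$-tail* is a sequence $p=\langle p_n:\ell\le n<\omega\rangle$ in which $p_n$ is a $\mathbb B_n$-name for an element of $\dot{\mathbb Q}_n$. For $\ell$-tails, $q\le^*p$ means that $\Vdash q_n\le p_n$ for all $n\ge\ell$. By (Q1), this order is ${\le}\kappa_{\ell-1}$-closed. Write $p_{\ge n}$ for the restriction of $p$ to $[n,\omega)$.

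A *condition* of $\mathbb P$ is a pair $(v,p)$, where for some $\ell$ the sequence $p$ is an $\ell$-tail and $0\ne v\in\mathbb B_\ell$. For $n\ge\ell$ put
$$[v,p]_n=v\wedge u(p_\ell)\wedge\dots\wedge u(p_{n-1})\in\mathbb B_n.$$
This is nonzero, since each $u(p_t)$ is forced by $\mathbb B_t$ to be nonzero. Declare $(w,q)\le(v,p)$ if for every $h<\omega$, for all sufficiently large $n$,
$$[w,q]_n\le[v,p]_n\qquad\text{and}\qquad[w,q]_n\Vdash q_n\le_h p_n.\tag{$\dagger$}$$
By (Q3) this is a preorder. Two conditions are *equivalent* if each extends the other.

We need five basic facts. The first two follow directly from the definition and (Q3).

**(P1)** If $p,q$ are $\ell$-tails, $0\ne w\le v$ in $\mathbb B_\ell$, and $w\Vdash q_n\le_n p_n$ for all $n\ge\ell$, then $(w,q)\le(v,p)$. In particular this applies when $q\le^*p$.

**(P2)** $(v,p)$ is equivalent to $([v,p]_n,\,p_{\ge n})$.

**(P3)** Every extension of $(v,p)$ is equivalent to a condition $(w,r)$ such that, for some $n$, we have $w\le[v,p]_n$ and $r\le^*p_{\ge n}$.

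To see this, let $(w',q)\le(v,p)$. Choose $n$ and integers $h_t\to\infty$ so that $(\dagger)$ holds for these two conditions at each $t\ge n$, with $h=h_t$. Choose names $r_t$ with $\Vdash r_t\le p_t$ and
$$[w',q]_t\Vdash\mathrm{tp}_{h_t}(r_t)=\mathrm{tp}_{h_t}(q_t).$$
Put $w=[w',q]_n$. A type determines the first coordinate, so $[w,r]_t=[w',q]_t$ by induction on $t$. Hence $(w,r)$ and $(w',q)$ are equivalent.

**(P4)** If $G\subseteq\mathbb P$ is generic, then
$$G_n=\{x\in\mathbb B_n: v\le x\text{ for some }(v,p)\in G\}$$
is $\mathbb B_n$-generic. If $(v,p)\in G$ with $p$ an $\ell$-tail, and $x\in G_\ell$, then $(v\wedge x,p)\in G$.

Indeed, $G_n$ is a filter by $(\dagger)$ and (P2). For genericity, (P2) lets us assume that a given condition has $\ell\ge n$, and then its first coordinate can be strengthened below a member of any dense subset of $\mathbb B_n$. For the last assertion, a common extension of $(v,p)$ and a witness to $x\in G_\ell$ extends $(v\wedge x,p)$.

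**(P5) Mixing.** Let $p$ be an $\ell$-tail, let $W\subseteq\mathbb B_\ell$ be an antichain, and let $r^w\le^*p$ for $w\in W$. Mixing names gives one $r\le^*p$ such that $w\Vdash r_n=r_n^w$ for all $w\in W$ and $n\ge\ell$. If every $(w,r^w)$ forces $\varphi$, then by (P1) and (P4) so does $(x,r)$, for every nonzero $x\le\bigvee W$ in $\mathbb B_\ell$.

**Lemma 5 (Prikry property).** *For every $\ell$-tail $p$ and sentence $\varphi$ of the forcing language, there are $q\le^*p$ and $e\in\mathbb B_\ell$ such that $(1,q)$ forces $\varphi\leftrightarrow e\in\dot G_\ell$.*

*Proof.* For $n\ge\ell$ let
$$e_n=\bigvee\{w\in\mathbb B_n\setminus\{0\}:(w,r)\Vdash\varphi\text{ for some }r\le^*p_{\ge n}\}.$$
By mixing, there is $r^n\le^*p_{\ge n}$ such that $(w,r^n)\Vdash\varphi$ for every nonzero $w\le e_n$ in $\mathbb B_n$.

By (Q2), choose $s\le^*p$ so that each $\mathbb B_n$ forces "$u(s_n)\le e_{n+1}$ or $u(s_n)\le-e_{n+1}$". Let $x_n\in\mathbb B_n$ be the Boolean value of the first alternative. If $x_n\ne0$, then $(x_n,\langle s_n\rangle^\frown r^{n+1})$ is equivalent to $(x_n\wedge u(s_n),r^{n+1})$, which forces $\varphi$. Thus $x_n\le e_n$, and so
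$$(-e_n)\wedge u(s_n)\le-e_{n+1}.$$

If $e_\ell\neq1$, it follows that $[-e_\ell,s]_n\le-e_n$ for all $n\ge\ell$. By (P3) and the definition of $e_n$, no extension of $(-e_\ell,s)$ forces $\varphi$. So this condition forces $\neg\varphi$.

Take $e=e_\ell$, and obtain $q$ by mixing $r^\ell$ on $e$ with $s$ on $-e$. ∎

**Corollary 6.** *Let $p$ be an $\ell$-tail, and suppose $(v,p)$ forces $\dot A_n\subseteq\kappa_n$ for all $n\ge\ell$. There are $q\le^*p$ and $\mathbb B_{n+1}$-names $\dot A_n'$ such that $(v,q)$ forces $\dot A_n=\dot A'_n$ for all $n\ge\ell$.*

*Proof.* Treat $n=\ell,\ell+1,\dots$ in turn. At stage $n$, apply Lemma 5 to the current $(n+1)$-tail, successively for the sentences "$\alpha\in\dot A_n$" with $\alpha<\kappa_n$. This is possible because $(n+1)$-tails are ${\le}\kappa_n$-closed. The resulting Boolean values form $\dot A_n'$. Each coordinate changes at only finitely many stages, so the process yields a tail $q$. ∎

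Thus every subset of $\kappa_n$ in $V[G]$ lies in some $V[G_t]$. Since $\mathbb C_t$ is ${\le}\kappa_n$-closed for $t>n$, we obtain
$$\mathcal P(\kappa_n)^{V[G]}=\mathcal P(\kappa_n)^{V[G_{n+1}]}.\tag{$\ddagger$}$$
In particular, the $\tau_n\in(\kappa_{n-1},\kappa_n]$ form an increasing sequence of regular cardinals in $V[G]$.

**Theorem 7.** *$V[G]$ satisfies $\mathrm{TS}(\vec\tau)$.*

*Proof.* Let $(v,p)$, with $p$ an $\ell$-tail, force that $\langle\dot S_n:n\ge m\rangle$ is a stationary sequence of fixed cofinality $\mu$ and that $\dot F:\Pi^{<\mu}\to\Pi$. By Lemma 1, it suffices to find an extension forcing that some $\vec g$ satisfies $(*)$ for all $n\ge\ell$. By (P2) we may assume $\ell>m$, so that $\mu<\kappa_{\ell-1}$.

By Corollary 6 we may assume that $\dot S_n$ is a $\mathbb B_{n+1}$-name for each $n\ge\ell$. Then $[v,p]_{n+1}$ forces in $\mathbb B_{n+1}$ that $\dot S_n$ is a stationary subset of $\dot\tau_n\cap\mathrm{Cof}(\mu)$. Otherwise some nonzero $w\le[v,p]_{n+1}$ would force the opposite, and by $(\ddagger)$ so would the extension $(w,p_{\ge n+1})$ of $(v,p)$.

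Hence $[v,p]_n$ forces the hypothesis of Lemma 4 for the game $\mathcal G(p_n,\dot S_n,\mu)$, in which $k=n$. Choose a $\mathbb B_n$-name for a strategy for II in this game, such that $[v,p]_n$ forces the strategy to be winning.

Working in $V$ with names, we play all these games simultaneously, with II following the chosen strategies. Her conditions form a $\le^*$-descending sequence of $\ell$-tails $\langle q^i:i\le\mu\rangle$ below $p$. Her terms $\dot\eta_{i,n}$ define $\mathbb P$-names $\dot g_i$ for members of $\Pi$: put $\dot g_i(n)=\dot\eta_{i,n}$ for $n\ge\ell$, and $\dot g_i(n)=0$ for $n<\ell$.

We specify the moves of I. In round $i$, Corollary 6 gives $r^i\le^*q^i$ and $\mathbb B_{n+1}$-names $\dot\xi_{i,n}$ such that
$$(v,r^i)\Vdash\dot F(\langle\dot g_{i'}:i'<i\rangle)(n)=\dot\xi_{i,n}\quad\text{for all }n\ge\ell.$$
We may take $\dot\xi_{i,n}$ to name an ordinal below $\dot\tau_n$, by giving it the value $0$ where it does not. In the $n$-th game, I plays $r^i_n$ and $\dot\xi_{i,n}$.

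The rules give $\Vdash q^{i+1}_n\le_n r^i_n$ for every $n\ge\ell$. So (P1) yields
$$(v,q^\mu)\le(v,q^{i+1})\le(v,r^i)\qquad\text{for all }i<\mu.$$

Suppose $(v,q^\mu)\in G$, and let $n\ge\ell$. Then $F(\vec g\restriction i)(n)=\xi_{i,n}$ for all $i<\mu$. Since $[v,p]_n\in G_n$, player II has won the $n$-th game in $V[G_n]$. Since $u(q^\mu_n)\in G_{n+1}$, the statement $(**)$ for that game holds. This is $(*)$ at $n$. ∎

**Proof of Theorem A.** By (F1), we can use the steps of Lemma 3 throughout. Then $\tau_n=\kappa_n$, and Theorem 7 gives $\mathrm{TS}(\vec\kappa)$.

Let $\langle S_n:n\ge m\rangle\in V$ be a stationary sequence of fixed cofinality $\mu$. Each $S_n$ remains stationary in $V[G_n]$, because $|\mathbb B_n|<\kappa_n$. It remains stationary in $V[G]$ by the closure of $\mathbb C_n$ and $(\ddagger)$. Each $\mathbb C_n$ is countably closed, so by $(\ddagger)$ the ordinal $\mu$ has uncountable cofinality in $V[G]$. Hence $\vec S$ is still a fixed-cofinality stationary sequence, and $\mathrm{TS}(\vec\kappa)$ applies to it. ∎

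## 5. Down to $\aleph_\omega$

Only the choice of step changes. For an ordinal $\nu$, let $\nu^+$ be the least cardinal above it.

**Lemma 8.** *If $\kappa$ is $(\kappa+k+5)$-strong and $\omega\le\nu<\kappa$, there is a $(\nu,\kappa,k)$-step such that $\mathbb C$ forces $\dot\tau=\nu^{++}$ and $(\kappa^+)^V=\nu^{+4}$.*

*Proof.* Take $j:V\to M$ from (F2), with $V_{\kappa+k+5}\subseteq M$. Put $\sigma(\rho)=\beth_{k+3}(\rho)$ and $\lambda=\sigma(\kappa)^+$. Since $\sigma(\kappa)^\kappa=\sigma(\kappa)$, the cardinal $\lambda$ is as required.

Ordinals below $\lambda$ are coded by subsets of $V_{\kappa+k+3}$, and subsets of $\lambda$ by sets of such codes. So $M$ computes $\sigma(\kappa)$ and $\lambda$ correctly, and $\mathcal P(\lambda)\subseteq M$. Also $\lambda<j(\kappa)$, since $j(\kappa)$ is inaccessible in $M$.

For each cardinal $\rho\in(\nu,\kappa)$, let $\mathbb F_\rho$ consist of the partial functions from $\kappa^+$ to $\kappa$ of size at most $\sigma(\rho)^+$. Let $\mathbb C$ be the disjoint sum over $\rho$ of the posets
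$$\mathrm{Col}(\nu^+,\sigma(\rho))\times\mathbb F_\rho.$$
It is ${\le}\nu$-closed and has size $\kappa^+$. On the $\rho$-th summand let $\dot\tau$ name $\tau=(\sigma(\rho)^+)^V$.

The poset $\mathbb F_\rho$ is ${\le}\tau$-closed and collapses $\kappa$ to $\tau^+$. It is $\kappa^+$-c.c. by the $\Delta$-system lemma, since $\kappa^\tau=\kappa$. The other factor has size $\sigma(\rho)$ and collapses $\sigma(\rho)$ to $\nu^+$. So the cardinals in $(\nu,\kappa^+]$ that survive are exactly $\nu^+,\tau,\tau^+,\kappa^+$.

Let $\mathbb D$ be the summand of $j(\mathbb C)$ indexed by $\rho=\kappa$. Its members force $j(\dot\tau)=\lambda$. Property (S1) is proved as in Lemma 3, letting $\dot\eta$ name the generic value at $\alpha$ if this is below $\dot\tau$, and $0$ otherwise.

For (S2), work in $M$. There $\mathbb D=\mathbb L\times\mathbb F$, where $|\mathbb L|<\lambda$ and $\mathbb F$ is ${\le}\lambda$-closed. Suppose $(l,f)$ forces that $\dot T$ is stationary in $\lambda$. Run through all pairs $(l',\delta)\in\mathbb L\times\lambda$ to find $f'\le f$ with this property: whenever $(l',f'')\Vdash\delta\in\dot T$ for some $f''\le f'$, already $(l',f')\Vdash\delta\in\dot T$. Then $(l,f')$ forces
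$$\dot T\subseteq\bigcup_{l'\le l}\{\delta:(l',f')\Vdash\delta\in\dot T\}.$$
So the union is stationary, and hence so is one of its fewer than $\lambda$ pieces. That piece is stationary in $V$, because $\mathcal P(\lambda)\subseteq M$. ∎

**Proof of Theorem B.** Discard the first five cardinals and reindex, so that $\kappa_n$ is $(\kappa_n+n+5)$-strong. By (F1), we can run Section 4 with the steps of Lemma 8. By induction, $\kappa_{n-1}^+=\aleph_{3n+1}$ in $V[G_n]$ and $\tau_n=\aleph_{3n+2}$ in $V[G_{n+1}]$. By $(\ddagger)$, $\tau_n=\aleph_{3n+2}$ also in $V[G]$. Apply Theorem 7. ∎

## 6. Complements

Nothing in this section is needed for Theorems A and B. Put $\kappa_\omega=\sup_n\kappa_n$.

**Proposition 9.** *Under GCH, the forcing for Theorem A preserves all cofinalities.*

*Proof.* In $V[G_n]$ the poset $\mathbb C_n$ is ${\le}\kappa_n$-closed and has size $\kappa_n^+$. With $(\ddagger)$, this handles the regular cardinals below $\kappa_\omega$.

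By (P1), a condition $(v,p)$ is determined up to equivalence by $v$ and the sequence of names $\mathrm{tp}_n(p_n)$. For each $n$ there are fewer than $\kappa_{n+1}$ such names. So there are at most $\kappa_\omega^{\aleph_0}=\kappa_\omega^+$ inequivalent conditions. This handles the regular cardinals above $\kappa_\omega^+$.

It remains to treat $\kappa_\omega^+$. Let $\dot\alpha$ name an ordinal and let $p$ be an $\ell$-tail. For $n=\ell,\ell+1,\dots$ in turn, consider the nonzero $w\in\mathbb B_n$ such that $(w,r)$ decides $\dot\alpha$ for some $r$ that is $\le^*$ the current $n$-tail. Take a maximal antichain $W_n$ among these $w$, and replace the $n$-tail by a mixture of the corresponding $r$. Let $q\le^*p$ be the final result.

By (P3), every extension of $(1,q)$ deciding $\dot\alpha$ is compatible with $(w,q_{\ge n})$ for some $n$ and some $w\in W_n$. So $(1,q)$ forces $\dot\alpha$ into a ground-model set of size at most $\kappa_\omega$.

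By (P2) and the closure of tails, we can do this for any fixed number $\zeta<\kappa_\omega$ of names at once, below any condition. Hence no function from such a $\zeta$ is cofinal in $(\kappa_\omega^+)^V$. Since $\kappa_\omega$ is singular, $(\kappa_\omega^+)^V$ remains regular. ∎

**Remark 10 (countable cofinality).** The statements in [3] do not explicitly exclude $\mu=\omega$, but the proofs use internally approachable structures of uncountable length $\mu$. We make no claim about $\mu=\omega$.

The restriction is necessary for the models of [3]. They satisfy CH and carry a scale of length $\kappa_\omega^{++}$. By Shelah's results on approachability, all points of cofinality $\omega_1$ in some club are good for this scale; see [6]. Suppose a tight $X$ contained the scale and the club, and every $\sup(X\cap\tau_n)$ had cofinality $\omega$. Then $\sup(X\cap\kappa_\omega^{++})$ would be a point of the club of cofinality $\omega_1$ whose exact upper bound takes values of countable cofinality. Such a point is not good.
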